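\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}

\title[Asymptotic freeness for arbitrary states]{A short proof of asymptotic freeness in tensor product spaces, for arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins, Gaudreau Lamarre and Male used traffic probability to show that tensor products of Haar unitary matrices, their transposes and an independent unitary family are asymptotically free for a large class of states. We give a short and self-contained proof of their theorem. It consists of rotating the phase of one row of one matrix, differentiating, and applying the Cauchy--Schwarz inequality. The argument bounds the expectation of a word in operator norm. As a consequence, both the permutation invariance and the Mingo--Speicher bound can be removed from the hypotheses, and the convergence has an explicit rate.
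\end{abstract}

\maketitle

\section{Introduction}

\subsection{Absorption Beyond the Trace}

This paper concerns the persistence of asymptotic freeness under tensor products. Let $\bU=(U_1,\ldots,U_L)$ be independent $N\times N$ Haar unitary matrices. With respect to the normalized trace, they converge to a Haar unitary system, that is, to free Haar unitaries \cite{Voi,HP}. The limit is unchanged if each $U_\ell$ is tensored with an arbitrary unitary matrix $V_\ell$ \cite{CG}. This is an asymptotic form of Fell's absorption principle; versions for strong convergence can be found in \cite{CM} and \cite[Section 9.2]{BC}.

The trace factorizes over the legs of a tensor product, so that freeness on one leg is enough. A general state does not factorize. The following is the main theorem of Collins, Gaudreau Lamarre and Male.

\begin{theorem}[{\cite[Theorem 1.4]{CGM}}]\label{Th:CGM}
Fix integers $K_1\geq1$ and $K_2,K_3\geq0$. For every $N$, let $\bV=(V_1,\ldots,V_L)$ be random unitaries in $\M_N(\C)^{\otimes K_3}$, independent of $\bU$, and define $\bW=(W_1,\ldots,W_L)$ by
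\begin{equation}\label{Eq:W}
W_\ell=U_\ell^{\otimes K_1}\otimes(U_\ell^t)^{\otimes K_2}\otimes V_\ell,
\end{equation}
where $t$ is the transpose. Let $\psi_N$ be a state on $\M_N(\C)^{\otimes(K_1+K_2+K_3)}$. Suppose that
\begin{itemize}
\item[(a)] either $\psi_N$ or the law of $\bV$ is invariant under simultaneous conjugation of all legs by any permutation matrix, and
\item[(b)] $\bV$ satisfies the Mingo--Speicher bound.
\end{itemize}
Then, with respect to $\psi_N$, the family $\bW$ converges in expectation to a Haar unitary system as $N\to\infty$.
\end{theorem}

Condition (b) limits the growth of certain sums of products of entries of $\bV$, indexed by graphs \cite[Section 3.2]{CGM}. We will use neither (a) nor (b).

\subsection{Main Result and Corollary}

We prove the following statement. Its case $M=N^{K_3}$ contains Theorem \ref{Th:CGM}.

\begin{theorem}\label{Th:Main}
Let $K_1\geq1$, $K_2\geq0$ and $d=K_1+K_2$. Let $\bV$ be a family of random unitary matrices of any dimension $M=M(N)$, independent of $\bU$, and define $\bW$ by \eqref{Eq:W}. For every $N$ and every reduced word $w$ of length $n\geq1$,
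\begin{equation}\label{Eq:Main}
\big\|\E[w(\bW)]\big\|\leq d\,n^2\sqrt{2/N}.
\end{equation}
In particular, $\bW$ converges in expectation to a Haar unitary system with respect to every sequence of states $\psi_N$ on $\M_N(\C)^{\otimes d}\otimes\M_M(\C)$.
\end{theorem}

Concentration of measure then improves the mode of convergence.

\begin{corollary}\label{Cor:AS}
For every sequence of states $\psi_N$, the convergence in Theorem \ref{Th:Main} also holds almost surely.
\end{corollary}

\begin{remark}
The proof in \cite{CGM} is the only earlier proof of Theorem \ref{Th:CGM} that we know of. It expands an invariant state in linear forms indexed by graphs, and bounds the coefficients by M\"obius inversion and the sharp estimates of Mingo and Speicher \cite{MS}. It then uses a splitting lemma from traffic probability, an inequality for forests of two-edge connected components, the limiting traffic distribution of Haar unitaries, and the Nielsen--Schreier theorem. None of these appears below, and neither does the Weingarten calculus or Schur--Weyl duality. Theorem \ref{Th:Main} is proved from the invariance of the Haar measure, without assuming asymptotic freeness for the trace.
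\end{remark}

\begin{remark}
The two techniques that we use are well known. Differentiating the invariance of the Haar measure yields the Schwinger--Dyson equations; see \cite{Has,HH} for their application to products of traces arising from tensor powers. Lemma \ref{Lem:Deloc} is an easy instance of the method of revealing the trajectory of a vector one letter at a time, which Avni, Glazer and Larsen \cite{AGL} apply to words in Haar unitaries; see also \cite{Lu}. The principle that diagonal randomness and small matrix entries together produce freeness appears, for the trace, in work of Anderson and Farrell \cite{AF}. The contribution of this paper is the operator identity \eqref{Eq:SD} and the estimate of its terms, which treats all legs in the same way.
\end{remark}

\begin{remark}
By Schur's lemma, $\E[w(\bU)^{\otimes K_1}]$ acts on each irreducible subrepresentation as an expected normalized character. Hence, when $K_2=0$, the fact that the norm in \eqref{Eq:Main} tends to zero also follows from known results on word measures \cite{MP,AGL}. This reasoning does not apply as it stands when $K_2\geq1$, because $U\mapsto U\otimes U^t$ is not a representation.
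\end{remark}

\subsection{Organization of Paper}

Section \ref{Sec:Background} fixes the terminology. Section \ref{Sec:Deloc} contains an estimate on a single leg, from which Theorem \ref{Th:Main} is deduced in Section \ref{Sec:Proof}. The corollary is proved in Section \ref{Sec:AS}, and Section \ref{Sec:Discussion} comments on the remaining hypotheses.

\section{Background on Words and Haar Unitaries}\label{Sec:Background}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $P_H$ for the orthogonal projection onto a subspace $H$. The canonical basis of $\C^N$ is $e_1,\ldots,e_N$, and $E_a=e_ae_a^*$. For $A\in\M_N(\C)$, the operator $A^{[k]}\in\M_N(\C)^{\otimes d}$ acts as $A$ on the $k$-th leg and as the identity on the others.

\subsection{Haar Unitary Systems}

A \emph{state} is a positive unital linear form $\psi$. States are deterministic throughout, and on a matrix algebra they satisfy $|\psi(A)|\leq\|A\|$. A word $w$ in the letters $x_1^{\pm1},\ldots,x_L^{\pm1}$ is \emph{reduced} if no letter stands next to its inverse. Its value at a family $\mathbf u$ of unitaries is denoted by $w(\mathbf u)$.

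\begin{definition}\label{Def:Conv}
The families $\bW$ \emph{converge in expectation to a Haar unitary system} with respect to $\psi_N$ if $\E[\psi_N(w(\bW))]\to0$ for every nonempty reduced word $w$. They converge \emph{almost surely} if $\psi_N(w(\bW))\to0$ almost surely for every such $w$.
\end{definition}

This is the usual convergence in $^*$-distribution. Indeed, a $^*$-polynomial in unitaries is a linear combination of reduced words, and every nonempty reduced word in free Haar unitaries is centered.

\subsection{Conditioning a Haar Unitary Matrix}

\begin{definition}
A random unitary $S$ is \emph{uniform off} a subspace $H\subsetneq\C^N$ if $S|_H$ is deterministic and $S|_{H^\perp}$ is a Haar distributed isometry onto $(SH)^\perp$.
\end{definition}

A Haar unitary matrix is uniform off $\{0\}$. If $S$ is uniform off $H$, then $S^*$ is uniform off $SH$, and the following hold for every deterministic unit vector $\xi$, provided $\dim H\leq N-2$.
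\begin{itemize}
\item[(H1)] $S\xi$ has the law of $SP_H\xi+\|P_{H^\perp}\xi\|\,\zeta$, where $\zeta$ is uniform on the unit sphere of $(SH)^\perp$.
\item[(H2)] Conditionally on $S\xi$, the matrix $S$ is uniform off $H+\C\xi$.
\end{itemize}
These facts are the familiar column-by-column construction of the Haar measure. The first is immediate. The second holds because multiplying $S$ on the right by a unitary that fixes $H+\C\xi$ pointwise changes neither the law of $S$ nor the vector $S\xi$.

\section{Delocalization on a Single Leg}\label{Sec:Deloc}

\begin{lemma}\label{Lem:Deloc}
Let $v$ be a nonempty reduced word of length at most $n$. Let $B$ be either $v(\bU)$ or $v(\bU^t)$, where $\bU^t=(U_1^t,\ldots,U_L^t)$. Then
\[
\E[BE_aB^*]\leq\frac{2n^2}{N}\,I,\qquad a=1,\ldots,N.
\]
\end{lemma}

\begin{proof}
Since $\bU^t$ has the law of $\bU$, we take $B=v(\bU)$. We must show that $\E|\langle f,Be_a\rangle|^2\leq2n^2/N$ for every unit vector $f$. We may assume that $v=s_n\cdots s_1$ has length exactly $n$, and that $N>n$, as the bound is trivial otherwise. Set $\xi_0=e_a$ and, for $1\leq j\leq n$,
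\[
S_j=s_j(\bU),\qquad \xi_j=S_j\xi_{j-1},\qquad F_j=\Span(f,\xi_0,\ldots,\xi_{j-1}).
\]
We estimate $p_j=\E\|P_{F_j}\xi_j\|^2$ recursively, with the convention $p_0=0$.

Condition on $\xi_0,\ldots,\xi_{j-1}$. A step $i<j$ has revealed that $S_j\xi_{i-1}=\xi_i$ if $s_i=s_j$, and that $S_j\xi_i=\xi_{i-1}$ if $s_i=s_j^{-1}$. Let $H$ be the span of the vectors on which $S_j$ has been revealed in this way. By (H2) and induction on $j$, the matrices $U_\ell$ are conditionally independent, and each is uniform off the span of the vectors on which it has been revealed. In particular, $S_j$ is uniform off $H$.

Clearly $S_jH\subset F_j$, and $H=\{0\}$ if $j=1$. If $j\geq2$, then $s_{j-1}\neq s_j^{-1}$ because $v$ is reduced, and therefore $H\subset F_{j-1}$. Splitting $F_j$ into $S_jH$ and its orthogonal complement, we get from (H1) that
\[
\E\big[\|P_{F_j}\xi_j\|^2\,\big|\,\xi_0,\ldots,\xi_{j-1}\big]
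\leq\|P_H\xi_{j-1}\|^2+\frac{\dim F_j-\dim H}{N-\dim H}.
\]
The fraction is at most $(\dim F_j)/N\leq2n/N$. Hence $p_j\leq p_{j-1}+2n/N$. Since $f\in F_n$, we conclude that $\E|\langle f,\xi_n\rangle|^2\leq p_n\leq2n^2/N$.
\end{proof}

\section{Proof of Theorem \ref{Th:Main}}\label{Sec:Proof}

\subsection{Proof Overview}

Fix a reduced word $w=s_1\cdots s_n$ with $n\geq1$, and consider the unitary
\[
X=w(\bU)^{\otimes K_1}\otimes w(\bU^t)^{\otimes K_2}.
\]
By independence, $\E[w(\bW)]=\E[X]\otimes\E[w(\bV)]$. Thus, for every state $\psi_N$,
\[
\big|\E[\psi_N(w(\bW))]\big|\leq\big\|\E[w(\bW)]\big\|\leq\big\|\E[X]\big\|,
\]
and the whole theorem reduces to the inequality
\begin{equation}\label{Eq:Goal}
\big\|\E[X]\big\|\leq d\,n^2\sqrt{2/N}.
\end{equation}
We first derive a linear equation for $\E[X]$, and then bound its right-hand side with Lemma \ref{Lem:Deloc}. Permuting the $U_\ell$, or replacing one of them by its inverse, preserves the law of $\bU$ and commutes with transposition. We may therefore assume that $s_1=x_1$.

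\subsection{Rotating One Row}

Fix $a$, and replace $U_1$ by $\exp(\mathrm i\theta E_a)U_1$ with $\theta\in\mathbb R$. Let $\partial_a$ denote $-\mathrm i\,\frac{d}{d\theta}$ at $\theta=0$. The replacement preserves the law of $\bU$, so $\E[\partial_aX]=0$. Since $E_a^t=E_a^*=E_a$, we have
\begin{align*}
\partial_aU_1&=E_aU_1,&\partial_aU_1^*&=-U_1^*E_a,\\
\partial_aU_1^t&=U_1^tE_a,&\partial_a(U_1^t)^*&=-E_a(U_1^t)^*.
\end{align*}
By the Leibniz rule, $\partial_aX$ is a sum of at most $dn$ terms, one for each leg $k$ and each occurrence of $x_1^{\pm1}$ in $w$. Each term is obtained by inserting $\pm E_a$ next to that occurrence. If $B$ is the product of the factors on leg $k$ to the left of the insertion, then the term equals $\pm(BE_aB^*)^{[k]}X$.

The product $B$ is empty only when the insertion is to the left of the first letter $s_1=x_1$. By the formulas above, this happens once on each of the first $K_1$ legs, with a plus sign, and never on a transposed leg. Consequently,
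\begin{equation}\label{Eq:Leibniz}
\sum_{k=1}^{K_1}E_a^{[k]}\,\E[X]=\sum_{r=1}^m\epsilon_r\,\E\big[(B_rE_aB_r^*)^{[k_r]}X\big].
\end{equation}
Here $m\leq dn$, $\epsilon_r=\pm1$, and each $B_r$ is a \emph{nonempty} prefix of $w$ evaluated at $\bU$ or at $\bU^t$. None of $m$, $\epsilon_r$, $k_r$, $B_r$ depends on $a$.

Multiply \eqref{Eq:Leibniz} on the left by $E_a^{[1]}$ and sum over $a$. This gives
\begin{equation}\label{Eq:SD}
Q\,\E[X]=\sum_{r=1}^m\epsilon_r\,\E[Z_rX],
\end{equation}
where
\[
Q=\sum_{k=1}^{K_1}\sum_{a=1}^NE_a^{[1]}E_a^{[k]},
\qquad
Z_r=\sum_{a=1}^NE_a^{[1]}(B_rE_aB_r^*)^{[k_r]}.
\]

\subsection{Proof of \eqref{Eq:Goal}}

The matrix $Q$ is diagonal. It multiplies the basis vector $e_{a_1}\otimes\cdots\otimes e_{a_d}$ by the number of $k\leq K_1$ such that $a_k=a_1$, which is at least one. Hence $\|Q^{-1}\|\leq1$.

For fixed $r$, the projections $B_rE_aB_r^*$, $1\leq a\leq N$, are mutually orthogonal. The cross terms in $Z_rZ_r^*$ therefore vanish, whether or not $k_r=1$, and Lemma \ref{Lem:Deloc} gives
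\[
\E[Z_rZ_r^*]=\sum_{a=1}^NE_a^{[1]}\,\big(\E[B_rE_aB_r^*]\big)^{[k_r]}\,E_a^{[1]}
\leq\frac{2n^2}{N}\sum_{a=1}^NE_a^{[1]}=\frac{2n^2}{N}\,I.
\]
Since $X$ is unitary, the Cauchy--Schwarz inequality shows that, for all unit vectors $y$ and $z$,
\[
\big|\langle y,\E[Z_rX]z\rangle\big|\leq\E\|Z_r^*y\|
\leq\big\langle y,\E[Z_rZ_r^*]y\big\rangle^{1/2}\leq n\sqrt{2/N}.
\]
Thus each of the $m\leq dn$ terms on the right of \eqref{Eq:SD} has norm at most $n\sqrt{2/N}$. Multiplying \eqref{Eq:SD} by $Q^{-1}$ proves \eqref{Eq:Goal}, and with it Theorems \ref{Th:Main} and \ref{Th:CGM}. \qed

\section{Proof of Corollary \ref{Cor:AS}}\label{Sec:AS}

We use the following concentration inequality \cite[Corollary 17]{MM}. There is an absolute constant $c>0$ such that, if a real function $F$ of $L$ unitary $N\times N$ matrices is $\Lambda$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt distances, then
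\[
\mathbb P\big(|F(\bU)-\E F(\bU)|\geq\delta\big)\leq2\exp(-cN\delta^2/\Lambda^2),\qquad\delta>0.
\]

Let $w$ and $X$ be as in Section \ref{Sec:Proof}, and condition on $\bV$. Changing the $dn$ factors of $X$ one at a time shows that $\psi_N(X\otimes w(\bV))$ is a $dn$-Lipschitz function of $\bU$. By \eqref{Eq:Goal}, its conditional mean has modulus at most $dn^2\sqrt{2/N}$. We apply the inequality to its real and imaginary parts and average over $\bV$, which gives
\[
\mathbb P\Big(\big|\psi_N(w(\bW))\big|\geq dn^2\sqrt{2/N}+2\delta\Big)
\leq4\exp\big(-cN\delta^2/(dn)^2\big).
\]
The right-hand side is summable in $N$ for every $\delta>0$, so the Borel--Cantelli lemma applies. \qed

\section{Discussion}\label{Sec:Discussion}

The transposes in \eqref{Eq:W} cannot in general be replaced by complex conjugates. As recalled in \cite[Section 6.1]{CGM}, every matrix $U\otimes\overline U$ with $U$ unitary fixes the vector $\sum_ae_a\otimes e_a$, so every word has value one in the corresponding vector state. Taking $K_1=1$, $K_2=0$ and $V_\ell=\overline{U_\ell}$ shows likewise that the independence of $\bU$ and $\bV$ cannot be dropped.

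The proof detects this example at a single point. Since $\partial_a\overline{U_1}=-E_a\overline{U_1}$, a conjugated leg contributes an empty prefix with a minus sign. For the family $U_\ell\otimes\overline{U_\ell}$, the matrix $Q$ in \eqref{Eq:SD} becomes $I-\sum_aE_a\otimes E_a$. This matrix is not invertible, and its kernel contains the fixed vector.

\begin{thebibliography}{CGM23}

\bibitem[AF14]{AF}
G.~W. Anderson and B.~Farrell,
\emph{Asymptotically liberating sequences of random unitary matrices},
Adv. Math. \textbf{255} (2014), 381--413.

\bibitem[AGL24]{AGL}
N.~Avni, I.~Glazer and M.~Larsen,
\emph{Fourier and small ball estimates for word maps on unitary groups},
arXiv:2402.11108.

\bibitem[BC23]{BC}
C.~Bordenave and B.~Collins,
\emph{Norm of matrix-valued polynomials in random unitaries and permutations},
arXiv:2304.05714.

\bibitem[CG17]{CG}
B.~Collins and P.~Y. Gaudreau Lamarre,
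\emph{$*$-freeness in finite tensor products},
Adv. in Appl. Math. \textbf{83} (2017), 47--80.

\bibitem[CGM23]{CGM}
B.~Collins, P.~Y. Gaudreau Lamarre and C.~Male,
\emph{Asymptotic freeness of unitary matrices in tensor product spaces for invariant states},
Random Matrices Theory Appl. \textbf{12} (2023), no.~2, Paper No. 2250052.
Numbering refers to arXiv:1911.07627.

\bibitem[CM14]{CM}
B.~Collins and C.~Male,
\emph{The strong asymptotic freeness of Haar and deterministic matrices},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 147--163.

\bibitem[Has07]{Has}
M.~B. Hastings,
\emph{Random unitaries give quantum expanders},
Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem[HH09]{HH}
M.~B. Hastings and A.~W. Harrow,
\emph{Classical and quantum tensor product expanders},
Quantum Inf. Comput. \textbf{9} (2009), 336--360.

\bibitem[HP00]{HP}
F.~Hiai and D.~Petz,
\emph{Asymptotic freeness almost everywhere for random matrices},
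Acta Sci. Math. (Szeged) \textbf{66} (2000), 809--834.

\bibitem[Lu21]{Lu}
Y.~M. Lu,
\emph{Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles},
arXiv:2101.07464.

\bibitem[MM13]{MM}
E.~S. Meckes and M.~W. Meckes,
\emph{Spectral measures of powers of random matrices},
Electron. Commun. Probab. \textbf{18} (2013), no.~78.

\bibitem[MP19]{MP}
M.~Magee and D.~Puder,
\emph{Matrix group integrals, surfaces, and mapping class groups I: $\mathcal U(n)$},
Invent. Math. \textbf{218} (2019), 341--411.

\bibitem[MS12]{MS}
J.~A. Mingo and R.~Speicher,
\emph{Sharp bounds for sums associated to graphs of matrices},
J. Funct. Anal. \textbf{262} (2012), 2272--2288.

\bibitem[Voi91]{Voi}
D.~Voiculescu,
\emph{Limit laws for random matrices and free products},
Invent. Math. \textbf{104} (1991), 201--220.

\end{thebibliography}

\end{document}
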